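\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\err}{\operatorname{err}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{EwaldTensorNet: Predicting crystal elastic tensors with\\ an error bound independent of the unit cell size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equivariant graph neural networks (GNNs) now predict elastic tensors with the correct crystal symmetry, but their accuracy is not controlled as the unit cell grows. We introduce a network in which learned local force constants alternate with a fixed number of Ewald sums. Its output is exactly equivariant and positive definite. For any uniformly stable family of crystals with finite-range interactions, a single network predicts the relaxed-ion strain energy density to any prescribed relative accuracy, whatever the number of atoms. The number of training tensors required is also independent of the cell size. We prove that pooled local GNNs, which include StrainTensorNet and its leading successors, cannot achieve this. On a binary alloy with stiffness ratio 4, their best possible worst-case error is 22\%. One long-range layer lowers it to 2.5\%, which is optimal, and further layers lower it exponentially. No fixed number of such layers gives arbitrary accuracy, however wide the network. All results are analytical.
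\begin{description}
\item[Keywords]
strain energy density, elastic constants, atomic relaxation, equivariant neural networks, minimax error
\end{description}
\end{abstract}

\maketitle

\section{Introduction}
The elastic tensor of a crystal determines its stiffness, its sound velocities and its stability against homogeneous deformation. It consists of the energy of an affine distortion, minus the energy released when the atoms relax inside the strained cell \cite{Born}. Computing the relaxation from first principles is expensive for large cells, so these are the cells for which a learned model is most useful.

StrainTensorNet \cite{Pak} learns the strain energy density (SED) from affinely strained crystal graphs, and approximately reproduces the degeneracies imposed by symmetry. MatTen \cite{Wen} and GMTNet \cite{Yan} impose the symmetry exactly, and CEITNet \cite{Jin} has since improved the relative errors on the GMTNet benchmark. Positive semidefinite outputs have been built into models of architected lattices \cite{Grega}. The four crystal models all pass messages over a bounded distance and then pool over the cell. Gong et al.\ \cite{Gong} observed that networks of this kind capture periodicity poorly. Alternatively, one can relax each strained cell with a learned potential \cite{Bench}, at the price of a separate iterative solution for every crystal.

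Long-range layers offer a middle course. Ewald summation has been added to GNNs for energies and forces \cite{Kosmala,Rum}. The closest result to ours comes from continuum mechanics. Nguyen and Schneider \cite{Nguyen} wrote the Moulinec--Suquet iteration \cite{MS} as a Fourier neural operator, and proved that it is uniformly accurate for all stiffness fields of bounded contrast. We are not aware of such a guarantee for crystal networks, whose atoms do not lie on a grid. Nor are we aware of a lower bound, in either setting, on the number of long-range layers that a nonlinear network needs.

In this work, we provide both. Sec.~\ref{sec:bg} defines the prediction problem, and Sec.~\ref{sec:ml} constructs the model, which we call \emph{EwaldTensorNet}. Sec.~\ref{sec:res} determines the exact worst-case error of pooled local networks, shows that the new model removes this error, and bounds the number of long-range layers from both sides. We conclude in Sec.~\ref{sec:con} and give the proofs in the Appendices. Our comparison with earlier models concerns provable worst-case error. We have not trained the model and make no claim about benchmark scores.

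\section{Linear Elasticity Background}\label{sec:bg}
\subsection{The strain energy density with atomic relaxation}
Consider a stress-free crystal $X$ in equilibrium, with cell volume $V$, positions $\bx_i$ and species $Z_i$ from a finite list. A \emph{bond} is an ordered pair $ij$ such that $\br_{ij}=\bx_j-\bx_i$ satisfies $0<|\br_{ij}|<R$. In sums over bonds, $i$ runs over one cell and $j$ includes periodic images.

A displacement $v=(\eps,u)$ moves atom $i$ by $v_i=\eps\bx_i+u_i$. Here $\eps$ is a symmetric strain with Frobenius norm $|\eps|$, and $u$ is periodic and defined up to a constant. We write
\[
(Bv)_{ij}=v_j-v_i,\qquad |Bv|^2=\frac1V\sum_{ij}|v_j-v_i|^2 .
\]
The Hessians $H_{ijl}=H_{ilj}^{\top}$ of the site energies define
\begin{equation}\label{eq:Q}
Q(v)=\frac1V\sum_{i,j,l}(Bv)_{ij}\cdot H_{ijl}(Bv)_{il}.
\end{equation}
The SED $U$ and the elastic tensor $\bC$ are given by
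\begin{equation}\label{eq:C}
2U(\eps)=\eps:\bC\eps=\min_u Q(\eps,u).
\end{equation}
We measure a prediction $\hat\bC$ by its largest relative error in the SED,
\begin{equation}
\err(\hat\bC,\bC)=\max_{\eps\ne0}\left|\frac{\eps:\hat\bC\eps}{\eps:\bC\eps}-1\right|.
\end{equation}
This bounds the relative error of all 21 SED components used in \cite{Pak}, and of Voigt's bulk and shear moduli.

We study families $\mathcal X$ of crystals that are closed under rigid motions, reflections and changes of cell, and satisfy three conditions.

(A1) \emph{Geometry.} Atoms are at least $a$ apart, every point of space is within $b$ of an atom, and $R>2b+a/4$.

(A2) \emph{Local interactions.} Let $\omega(\br)=\max(R-|\br|,0)$. The environment $\mathcal E_i$ consists of $Z_i$ and the measure $\sum_j\omega(\br_{ij})\delta_{(\br_{ij},Z_j)}$, with the weak topology. We assume
\begin{equation}\label{eq:F}
H_{ijl}=\omega(\br_{ij})\,\omega(\br_{il})\,F(\br_{ij},\br_{il},\mathcal E_i),
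\end{equation}
where $F$ is continuous and O(3)-equivariant on the closure of the set of arguments that occur. This closure is compact by (A1).

(A3) \emph{Uniform stability.} There are constants $\lambda,\Lambda>0$ with $\lambda|Bv|^2\le Q(v)\le\Lambda|Bv|^2$ throughout $\mathcal X$.

The number of atoms, the symmetry and the shape of the cell are unrestricted.

\subsection{A binary alloy}\label{sec:alloy}
For exact comparisons we use a model of Keating type \cite{Keating}. Each site of $\mathbb Z^3$ has stiffness $\mu(\bx)\in\{\alpha,\beta\}$, where $0<\alpha<\beta$ and $\mu$ is any periodic pattern. Each octant $\nu\in\{\pm1\}^3$ at a site is spanned by three nearest-neighbor bonds. The site energy is $\mu/8$ times the octant average of the squared distance between their Gram matrix and the identity. Expanding to second order gives
\begin{align}
Q(v)&=\langle\mu|\gamma(v)|^2\rangle,\\
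\gamma(v)(\bx,\nu)&=\sym\sum_{d=1}^3\nu_d\,[v(\bx+\nu_d\be_d)-v(\bx)]\otimes\be_d,\nonumber
\end{align}
where $\langle\cdot\rangle$ averages over sites and octants. Note that $\gamma(v)=\eps+\gamma(u)$ and $\langle\gamma(u)\rangle=0$. These alloys and their rotated copies satisfy (A1)--(A3) with $R=2$ (Appendix~\ref{app:lam}).

\section{Machine Learning with Equivariant Long-Range Layers}\label{sec:ml}
\subsection{Local and long-range networks}\label{sec:classes}
We compare with two classes of predictors, defined by their behavior on the alloys.

A predictor is \emph{pooled local} if, for some $w$, its output is determined by the lattice matrix, the space group, and the number of occurrences per cell of each species pattern in a cube of $(2w+1)^3$ sites. No continuity is required. By induction over the layers, this covers any finite sequence of bounded-range message passing steps and sum, mean, maximum or softmax pooling steps. The pooled values may be fed back to the nodes, and the input may be affinely strained. The models of \cite{Pak,Wen,Yan,Jin} are of this type. So is a finite-range potential followed by a fixed number of gradient or conjugate gradient relaxation steps.

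The class $\mathcal N_D$ consists of networks that start from the feature field $h=\mu$ and use the following operations.
\begin{enumerate}
\item Any finite number of \emph{local layers}. The new feature at $\bx$ is a function of $\mu$ and $h$ in a finite window around $\bx$. This function is the same at every site and is Lipschitz in $h$.
\item At most $D$ \emph{long-range layers} $h\mapsto(h,\mathcal Kh)$, placed anywhere. Here $\mathcal K$ multiplies the Fourier mode $\bk$ by a matrix $\mathcal K(\bk)$ that is bounded on the Brillouin zone and continuous at every $\bk\neq0$.
\item A continuous \emph{readout} of the cell average of one last local feature $\Psi$. This feature may be quadratic: we only require $|\Psi(\mu,y)-\Psi(\mu,y')|\le c(1+|y|+|y'|)|y-y'|$.
\end{enumerate}
The widths, windows and kernels are arbitrary, but do not depend on the input crystal.

\subsection{The Ewald layer}
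Let $(\Pi\psi)_i$ be the average of a vector field $\psi$ over the ball of radius $\varrho=a/4$ around $\bx_i$. We give displacements the Hilbert norm
\begin{equation}\label{eq:norm}
\|v\|^2=\min_{\psi}\frac1V\int_{\rm cell}|\nabla\psi|^2,
\end{equation}
where $\psi-\eps\bx$ is periodic and $\Pi\psi=v$. Let $A$ be the self-adjoint operator that represents $Q$ in this inner product. Appendix~\ref{app:ewald} shows that $Av=(\sigma,Gf)$, where
\begin{align}
\tau_{ij}&=\sum_lH_{ijl}(Bv)_{il},\qquad f_i=\sum_j(\tau_{ji}-\tau_{ij}),\nonumber\\
\sigma&=\frac1V\sym\sum_{ij}\tau_{ij}\otimes\br_{ij},\label{eq:layer}\\
(Gf)_i&=\frac1V\sum_{\bk\ne0}\frac{\hat\phi(\bk)^2}{|\bk|^2}\sum_{j\in\rm cell}e^{\mathrm i\bk\cdot(\bx_i-\bx_j)}f_j .\nonumber
\end{align}
Here $\bk$ runs over the reciprocal lattice, and $\hat\phi$ is the Fourier transform of the normalized indicator $\phi$ of the ball. One application of $A$ is therefore a local message passing step followed by a Coulomb sum, with the force components acting as charges. The kernel is explicit, and no linear system over the atoms is solved.

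\subsection{Model architecture and training procedure}\label{sec:model}
The trainable part of EwaldTensorNet is the function $F$ in Eq.~\eqref{eq:F}. As in moment tensor potentials and the atomic cluster expansion \cite{Shapeev,Drautz}, we use polynomials in $\br$, $\br'$, the species indicators of atom $i$, and the tensors $\sum_{j:Z_j=Z}\omega(\br_{ij})\br_{ij}^{\otimes t}$. We truncate both the degree and $t$ at some order. We then keep the equivariant matrix polynomials that satisfy $F(\br,\br',\mathcal E)=F(\br',\br,\mathcal E)^\top$. They form a linear space $\{F_\theta:\theta\in\mathbb R^{n_\theta}\}$, which defines $Q_\theta$ and $A_\theta$.

Let $J\eps=(\eps,0)$. For six basis strains, the network computes $v_t(\eps)=A_\theta^tJ\eps$ for $t\le D$, using $D$ Ewald layers. It then pools the bilinear energies
\begin{equation}\label{eq:mom}
\eps':\mathbf W_{t+t'+1}\,\eps=Q_\theta\big(v_{t'}(\eps'),v_t(\eps)\big).
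\end{equation}
Together with $\mathbf W_0=\mathbf I$, these give the $6\times6$ matrices $\mathbf W_t=J^*A_\theta^tJ$ for all $t\le 2D+1$. The matrix $\mathbf W_1$ is the clamped-ion tensor, and the higher ones describe relaxation.

The readout uses classical Chebyshev acceleration \cite{Saad}. Fix $0<m<M$, let $T_n$ be the Chebyshev polynomial of degree $n$, and define $\delta$ and $p(y)=\sum_{t=0}^{2D+1}p_ty^t$ by
\begin{align}
\delta&=1\Big/T_{2D+2}\Big(\frac{M+m}{M-m}\Big),\label{eq:delta}\\
1-yp(y)&=\delta\,T_{2D+2}\Big(\frac{M+m-2y}{M-m}\Big).\nonumber
\end{align}
The prediction is
\begin{equation}\label{eq:out}
\hat\bC_\theta=(1-\delta^2)\Big[\operatorname{clip}\sum_tp_t\mathbf W_t\Big]^{-1},
\end{equation}
where clip moves each eigenvalue to the nearest point of $[(1-\delta)/M,(1+\delta)/m]$. Training minimizes the mean of $\err(\hat\bC_\theta,\bC)$ over the data. It needs only elastic tensors as labels.

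\section{Discussion and Results}\label{sec:res}
Throughout this section, $s=(\beta+\alpha)/(\beta-\alpha)$.

\subsection{Rationale for the long-range layers}
Although the interactions are local, the minimum in Eq.~\eqref{eq:C} is not determined by local statistics.

\begin{theorem}\label{thm:local}
For every $w$ and $\zeta>0$, there are alloys $X$ and $Y$ with the same lattice matrix, space group and pattern counts, such that
\[
C_{11}(X)\ge\frac{\alpha+\beta}2-\zeta,\qquad
C_{11}(Y)\le\frac{2\alpha\beta}{\alpha+\beta}+\zeta .
\]
For fixed $\alpha,\beta,\zeta$, their cells contain $O(w^2)$ atoms. The smallest worst-case error of a pooled local predictor on the alloys is exactly $1/T_2(s)$.
\end{theorem}

This value is attained by a rule that sees only the composition. Greater depth, higher angular degree and more data therefore cannot improve the worst case of such a network beyond a rule of mixtures.

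\subsection{EwaldTensorNet's prediction guarantees}
\begin{theorem}\label{thm:main}
Let $\mathcal X$ satisfy (A1)--(A3). There are $m$ and $M$, depending only on $a,b,R,\lambda,\Lambda$, for which the following hold at every depth $D$.

(a) For every $\theta$, the tensor $\hat\bC_\theta$ is positive definite and O(3)-equivariant. It is independent of the origin, the labeling of the atoms and the choice of cell. In particular, it is invariant under the point group of the crystal.

(b) For every $\eta\in(0,1/2]$, there are a truncation order and parameters $\theta^*$, independent of $D$, such that
\[
\sup_{X\in\mathcal X}\err(\hat\bC_{\theta^*},\bC)\le\eta+\delta+\eta\delta .
\]

(c) Draw $n_s$ labeled crystals independently from any distribution on $\mathcal X$. Let $\hat\theta$ minimize the training error over a fixed closed ball containing $\theta^*$. With probability at least $1-\xi$, its expected error on a new crystal is at most
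\[
\eta+\delta+\eta\delta+\frac4{n_s}+\frac Mm\sqrt{\frac{2n_\theta\ln(1+Kn_s)+2\ln(2/\xi)}{n_s}},
\]
where $K$ depends neither on the distribution nor on the cell sizes.
\end{theorem}

By (a), all SED degeneracies required by symmetry hold exactly, even before training. Moreover,
\begin{equation}\label{eq:rate}
\delta\le2\left(\frac{\sqrt M-\sqrt m}{\sqrt M+\sqrt m}\right)^{2D+2},
\end{equation}
so $O(\sqrt{M/m}\,\ln(1/\eta))$ Ewald layers give error $O(\eta)$ on all cells at once. Theorem~\ref{thm:local} shows that no pooled local architecture has this property.

\subsection{The number of long-range layers}
A wide nonlinear network might be expected to need only one or two long-range layers. The next result rules this out. Let $E_D$ be the infimum, over $\mathcal N_D$, of the worst-case error on the alloys.

\begin{theorem}\label{thm:depth}
For every $D\ge0$,
\begin{equation}
\frac1{T_{2^{D+1}}(s)}\le E_D\le\frac1{T_{2D+2}(s)} .
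\end{equation}
In particular, $E_0=1/T_2(s)$ and $E_1=1/T_4(s)$.
\end{theorem}

The upper bound is achieved by the \emph{lattice version} of EwaldTensorNet. It uses the exact site stiffnesses, and replaces the Coulomb kernel by the Green's operator of the homogeneous lattice. Table~\ref{tab} evaluates the bounds.

With $q=(\sqrt\beta-\sqrt\alpha)/(\sqrt\beta+\sqrt\alpha)$, we have $q^n\le1/T_n(s)\le2q^n$. Error $\eta$ thus requires
\[
D\ge\log_2\frac{\ln(1/\eta)}{\ln(1/q)}-1 ,
\]
whatever the width and the local depth.

The proof uses hierarchical laminates, whose effective moduli are classical \cite{Milton}. The new observation concerns what a network can see of them. If the features of two structures have equal means, a long-range layer cannot detect the direction in which thick slabs of the two are stacked. The elastic tensor does depend on that direction. Each further level of lamination therefore defeats one more layer.

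\begin{table}[t]
\caption{\label{tab}Worst-case relative SED error on the alloys, in percent, rounded from the formulas in Theorems~\ref{thm:local} and~\ref{thm:depth}. The last three rows refer to the lattice version of the model.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Stiffness ratio $\beta/\alpha$&2&4&9\\
\hline
Pooled local \cite{Pak,Wen,Yan,Jin}, at least&5.9&22&47\\
This work, $D=1$ (optimal)&0.17&2.5&12\\
This work, $D=2$, at most&0.0051&0.27&3.1\\
This work, $D=3$, at most&0.00015&0.030&0.78
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Scope of the results}
The crystals in the lower bounds have cells larger than the receptive field, so the bounds do not explain errors on databases of small cells. Theorem~\ref{thm:depth} does not cover unbounded Fourier multipliers or global attention over positions, and its two bounds differ for $D\ge2$. Theorem~\ref{thm:main} excludes long-range electrostatic forces and families that approach an instability. Part (c) assumes that the training minimum is found. Finally, the values of $m$ and $M$ derived for general geometries are very conservative. Any interval containing the spectra of $A_{\theta^*}$ suffices for part (b).

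\section{Conclusions}\label{sec:con}
We have constructed an equivariant network that predicts relaxed-ion elastic tensors with an error bound, a parameter count and a sample complexity that are independent of the number of atoms. Pooled local GNNs cannot have such a guarantee, and we have determined their optimal worst-case error on a binary alloy. On that alloy, our readout is optimal for one long-range layer, and no fixed number of long-range layers is universal.

The depth needed for error $\eta$ lies between the orders $\ln\ln(1/\eta)$ and $\ln(1/\eta)$. Closing this gap and testing the model on first-principles data are the natural next steps.

\appendix

\section{Laminates of the binary alloy}\label{app:lam}
\subsection{The cell problem}
In Fourier space, $\gamma(u)$ is $\sym(\hat u\otimes\mathbf d_\nu(\bk))$, where $\mathbf d_\nu$ has components $\nu_d(e^{\mathrm i\nu_dk_d}-1)$. For complex vectors,
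\[
|\sym(\hat u\otimes\mathbf d)|^2=\tfrac12|\hat u|^2|\mathbf d|^2+\tfrac12|\hat u\cdot\bar{\mathbf d}|^2 .
\]
Hence $\langle|\gamma(v)|^2\rangle=|\eps|^2+\langle|\gamma(u)|^2\rangle$ is comparable to the mean square of the nearest-neighbor differences of $v$. Every bond shorter than 2 is a path of at most three nearest-neighbor bonds, which gives (A3). Condition (A1) holds with $a=1$ and $b=\sqrt3/2$. Condition (A2) holds because $F$ is equivariant and its arguments form finitely many O(3) orbits.

Let $\|\cdot\|_2$ be the root-mean-square norm, and $\Gamma$ the orthogonal projection onto the fields $\gamma(u)$. For $\bk\ne0$, its symbol $\Gamma(\bk)$ projects onto the range of an injective matrix that is continuous in $\bk$. Thus $\Gamma(\bk)$ is continuous there, while $\Gamma(0)=0$.

As $\kappa\to0$, we have $\mathbf d_\nu(\kappa\be_d)/(\mathrm i\kappa)\to\be_d$. Therefore $\Gamma(\kappa\be_d)$ tends to the projection $\Gamma_d$ onto the octant-independent tensors $\sym(\mathbf y\otimes\be_d)$. This projection sees only the octant average of its argument. For $\mathbf E=\be_1\otimes\be_1$,
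\[
\Gamma_1\mathbf E=\mathbf E,\qquad\Gamma_2\mathbf E=0 .
\]

The relaxed strain field under $\mathbf E$ is characterized by $\gamma=\mathbf E+\Gamma\gamma$ and $\Gamma(\mu\gamma)=0$, and it gives $\bC\mathbf E=\langle\mu\gamma\rangle$. Suppose that a trial field satisfies
\begin{equation}\label{eq:trial}
\tilde\gamma=\mathbf E+\Gamma\tilde\gamma+o(1),\qquad\Gamma(\mu\tilde\gamma)=o(1)
\end{equation}
in $\|\cdot\|_2$. The field $y=\mathbf E+\Gamma\tilde\gamma-\gamma$ lies in the range of $\Gamma$, so $\alpha\|y\|_2^2\le\langle y:\Gamma(\mu y)\rangle\le o(1)\|y\|_2$. It follows that
\begin{equation}\label{eq:trialC}
\bC\mathbf E=\langle\mu\tilde\gamma\rangle+o(1).
\end{equation}

\subsection{Gluing two periodic fields}
Let $\chi(\bx)=1$ if $x_d\bmod L\in[0,L/2)$, and $\chi=0$ otherwise. Write $[f,g]_d=\chi f+(1-\chi)g$, and let $\overline f$ denote the site average of a field.

\begin{lemma}\label{lem:glue}
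Fix periodic fields $f$ and $g$, and let $L\to\infty$ through even multiples of a common period.

(i) The site average of $[f,g]_d$ is $(\overline f+\overline g)/2$.

(ii) A translation-invariant map with a finite window commutes with gluing, up to an error that vanishes in $\|\cdot\|_2$.

(iii) For a long-range kernel $\mathcal K$,
\begin{multline*}
\limsup\big\|\mathcal K[f,g]_d-[\mathcal Kf,\mathcal Kg]_d\big\|_2\\
\le2\sup_{\bk}\|\mathcal K(\bk)\|\,|\overline f-\overline g|.
\end{multline*}

(iv) Up to an error that vanishes in $\|\cdot\|_2$,
\[
\Gamma[f,g]_d=[\Gamma f,\Gamma g]_d+(\chi-\tfrac12)\Gamma_d(\overline f-\overline g).
\]
\end{lemma}

\emph{Proof.} Each slab contains whole periods, which gives (i). The error in (ii) is bounded and is supported on a fraction $O(1/L)$ of the sites.

The Fourier coefficients of $\chi$ satisfy
\[
\sum_\kappa|\hat\chi_\kappa|^2|e^{\mathrm i\kappa}-1|^2=\|\chi(\cdot+\be_d)-\chi\|_2^2=2/L,
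\]
so their squared mass concentrates at $\kappa=0$. The difference in (iii) equals $\mathcal K(\chi y)-\chi\mathcal Ky$ with $y=f-g$, and $y$ is a finite sum of modes $c\,e^{\mathrm i\bk\cdot\bx}$. The contribution of one mode has squared norm
\[
\sum_\kappa|\hat\chi_\kappa|^2\,\big|[\mathcal K(\bk+\kappa\be_d)-\mathcal K(\bk)]c\big|^2 .
\]
For $\bk\neq0$, this vanishes in the limit by continuity and boundedness. The mode $\bk=0$ has $c=\overline y$ and gives the bound in (iii). For $\mathcal K=\Gamma$, this mode contributes $\sum_{\kappa\ne0}\hat\chi_\kappa e^{\mathrm i\kappa x_d}\Gamma(\kappa\be_d)\overline y$. By concentration we may replace $\Gamma(\kappa\be_d)$ by $\Gamma_d$, which gives (iv). $\square$

\subsection{The hierarchy}
Let $X_0$ and $Y_0$ be the pure crystals with $\mu=\beta$ and $\mu=\alpha$. Identifying an alloy with its field $\mu$, define
\begin{equation}
X_{n+1}=[X_n,Y_n]_2,\qquad Y_{n+1}=[X_n,Y_n]_1 .
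\end{equation}
The period $L_{n+1}$ is an even multiple of $L_n$, with $L_0=1$. A quantity at level $n$ is called $o(1)$ if its norm has $\limsup_{L_1\to\infty}\cdots\limsup_{L_n\to\infty}$ equal to zero. The largest period tends to infinity first, so Lemma~\ref{lem:glue} applies at each level. Set $\beta_0=\beta$, $\alpha_0=\alpha$ and
\[
\beta_{n+1}=\frac{\alpha_n+\beta_n}2,\qquad\alpha_{n+1}=\frac{2\alpha_n\beta_n}{\alpha_n+\beta_n}.
\]

\begin{lemma}\label{lem:lam}
We have $\bC(X_n)\mathbf E=\beta_n\mathbf E+o(1)$ and $\bC(Y_n)\mathbf E=\alpha_n\mathbf E+o(1)$. Moreover,
\begin{equation}\label{eq:gap}
\frac{\beta_n-\alpha_n}{\beta_n+\alpha_n}=\frac1{T_{2^n}(s)} .
\end{equation}
\end{lemma}

\emph{Proof.} The case $n=0$ is exact. Let $\gamma^X$ and $\gamma^Y$ be the relaxed fields at level $n$. Both have site average $\mathbf E$. Take $\tilde\gamma=[t\gamma^X,t'\gamma^Y]_d$ with $t+t'=2$. Lemma~\ref{lem:glue}(iv) and the induction hypothesis give
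\begin{align*}
\mathbf E+\Gamma\tilde\gamma-\tilde\gamma&=(\chi-\tfrac12)(t-t')(\Gamma_d\mathbf E-\mathbf E)+o(1),\\
\Gamma(\mu\tilde\gamma)&=(\chi-\tfrac12)(t\beta_n-t'\alpha_n)\Gamma_d\mathbf E+o(1).
\end{align*}
Choose $t=t'$ for $d=2$, and $t\beta_n=t'\alpha_n$ for $d=1$. Then Eq.~\eqref{eq:trial} holds, and Eq.~\eqref{eq:trialC} gives $\bC\mathbf E=\frac12(t\beta_n+t'\alpha_n)\mathbf E+o(1)$. The coefficient is $\beta_{n+1}$ for $d=2$ and $\alpha_{n+1}$ for $d=1$.

Finally, $s_n=(\beta_n+\alpha_n)/(\beta_n-\alpha_n)$ satisfies $\alpha_{n+1}=\beta_{n+1}(1-s_n^{-2})$. Hence $s_{n+1}=2s_n^2-1=T_2(s_n)$, and Eq.~\eqref{eq:gap} follows from $T_2\circ T_j=T_{2j}$. $\square$

\section{Proof of Theorem~\ref{thm:local}}
Let $g=2w+1$ and $\ell\ge3g$, and take a cell of $4\ell\times4\ell\times1$ sites. In $X$, set $\mu=\beta$ on the three rectangles
\begin{gather*}
[0,4\ell-g)\times[0,2\ell),\qquad[0,g)\times[2\ell+g,3\ell+g),\\
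[2g,3g)\times[2\ell+g,3\ell+2g),
\end{gather*}
and $\mu=\alpha$ elsewhere. Let $Y$ be the image of $X$ under $x_1\leftrightarrow x_2$.

\emph{Pattern counts.} All sides and gaps, including the gaps to periodic images, are at least $g$. A window therefore meets at most one rectangle and never crosses two opposite sides. An $\ell_1\times\ell_2$ rectangle produces the all-$\beta$ pattern $(\ell_1-2w)(\ell_2-2w)$ times. It produces each horizontal-edge pattern $\ell_1-2w$ times, each vertical-edge pattern $\ell_2-2w$ times, and each corner pattern once. The three widths sum to $4\ell+g$, and so do the three heights. Exchanging widths with heights thus preserves all these counts. The remaining windows contain only $\alpha$, so their number is preserved too.

\emph{Space group.} The rectangles are mutually noncongruent, and none is a square. A symmetry must preserve the $\be_3$ axis and map each rectangle to a periodic copy of itself, so it can only reverse axes. The centers of the first two rectangles differ by $2\ell-g$ in $x_1$ and by $3\ell/2+g$ in $x_2$. Neither difference is a multiple of the half period $2\ell$, so neither axis can be reversed. Both space groups are therefore generated by the cell translations and $x_3\to-x_3$.

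\emph{Elastic constants.} The alloys $X$ and $Y$ differ from $X_1$ and $Y_1$, with $L_1=4\ell$, on a fraction $O(g/\ell)$ of the sites. The trial fields for $X_1$ and $Y_1$ in Lemma~\ref{lem:lam} are uniformly bounded. They therefore satisfy Eq.~\eqref{eq:trial} for $X$ and $Y$ as $\ell/g\to\infty$. By Eq.~\eqref{eq:trialC}, $C_{11}(X)\to\beta_1$ and $C_{11}(Y)\to\alpha_1$, and a fixed ratio $\ell/g$ suffices for a given $\zeta$.

A pooled local predictor returns the same $\hat C_{11}$ for both alloys. If its worst-case error is $\eta$, then $(1-\eta)C_{11}(X)\le(1+\eta)C_{11}(Y)$. Letting $\zeta\to0$ and using Eq.~\eqref{eq:gap} gives $\eta\ge1/T_2(s)$. The $D=0$ network of Appendix~\ref{app:depth} attains this value and depends only on $\langle\mu\rangle$. $\square$

\section{The Ewald norm}\label{app:ewald}
The following comparison is what makes the depth independent of the cell. It is in the spirit of auxiliary space preconditioning \cite{Xu}. Graph Laplacians, which must still be inverted, have been used to precondition atomic relaxation in \cite{Packwood}.

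\begin{lemma}\label{lem:norm}
Under (A1), $c_2^{-1}|Bv|^2\le\|v\|^2\le c_1|Bv|^2$, where
\[
c_1=\frac{192\pi b^3}{a^2},\quad c_2=\frac{48n_0^2R^2}{\pi a^3},\quad n_0=\Big(\frac{2R}a+2\Big)^3 .
\]
\end{lemma}

\emph{Proof.} Let $\tilde v$ equal $v_i$ on the Voronoi cell of atom $i$, and put $\psi=\phi*\tilde v$. Then $\psi-\eps\bx$ is periodic. Each Voronoi cell contains the ball of radius $2\varrho$ around its atom, so $\Pi\psi=v$. For $\bx$ in the Voronoi cell of $i$,
\[
\nabla\psi(\bx)=\frac3{4\pi\varrho^3}\oint_{|\mathbf y-\bx|=\varrho}(\tilde v(\mathbf y)-v_i)\otimes\mathbf n\,dS .
\]
Only atoms with $|\br_{ij}|\le2b+\varrho<R$ contribute. Hence $|\nabla\psi|^2\le(3/\varrho)^2\sum_j|v_j-v_i|^2$. Integrating over the Voronoi cells, each of volume at most $4\pi b^3/3$, gives the upper bound.

Conversely, let $\psi$ be admissible in Eq.~\eqref{eq:norm}. Then
\[
v_j-v_i=\int\!\phi(\mathbf y)\int_0^1\nabla\psi(\bx_i+\mathbf y+t\br_{ij})\,\br_{ij}\,dt\,d\mathbf y .
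\]
Jensen's inequality gives
\[
|v_j-v_i|^2\le\frac{48R^2}{\pi a^3}\int_{|\bx-\bx_i|\le R+\varrho}|\nabla\psi|^2 .
\]
By sphere packing, a ball of radius $R+\varrho$ holds at most $n_0$ atoms. Each atom thus has at most $n_0$ bonds, and each point lies in at most $n_0$ of the integration domains. Summing gives the lower bound. $\square$

We now derive Eq.~\eqref{eq:layer}. Since $\Pi(\eps\bx)_i=\eps\bx_i$ and periodic gradients have zero mean, $\|v\|^2=|\eps|^2+\|(0,u)\|^2$. In particular, $J$ is an isometry and $J^*v=\eps$.

The forces $f_i$ sum to zero, so $-\Delta\psi_f=\sum_jf_j\phi(\cdot-\bx_j)$, with all images included, has a periodic solution. Its Fourier series gives $\Pi\psi_f=Gf$. For periodic $\psi$, integration by parts gives
\[
\int_{\rm cell}\nabla\psi_f:\nabla\psi=\sum_if_i\cdot(\Pi\psi)_i .
\]
Thus $\psi_f$ is orthogonal to the kernel of $\Pi$ and is the minimal extension of $Gf$. The inner product of $(\sigma,Gf)$ with $v'=(\eps',u')$ is therefore
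\[
\sigma:\eps'+\frac1V\sum_if_i\cdot u'_i=\frac1V\sum_{ij}\tau_{ij}\cdot(Bv')_{ij}=Q(v',v),
\]
which proves $Av=(\sigma,Gf)$.

\section{Proof of Theorem~\ref{thm:main}}
\begin{lemma}\label{lem:read}
Let $J$ be an isometry from the strains into a finite-dimensional Hilbert space. Let $A$ be self-adjoint with spectrum in $[m,M]$, and define $\eps:\bC\eps=\min\{(v,Av):J^*v=\eps\}$. Then the readout \eqref{eq:out} has $\err(\hat\bC,\bC)\le\delta$.
\end{lemma}

\emph{Proof.} The minimizer satisfies $Av=J\sigma$ for some $\sigma$. Then $\eps=J^*A^{-1}J\sigma$ and the minimum is $\eps:\sigma$, so $\bC^{-1}=J^*A^{-1}J$. Since $|T_n|\le1$ on $[-1,1]$, we have $(1-\delta)/y\le p(y)\le(1+\delta)/y$ on $[m,M]$. Hence, as quadratic forms,
\[
(1-\delta)\bC^{-1}\preceq J^*p(A)J\preceq(1+\delta)\bC^{-1}.
\]
The spectrum of $\bC^{-1}$ lies in $[1/M,1/m]$, so clipping has no effect. Inverting and multiplying by $1-\delta^2$ gives $(1-\delta)\bC\preceq\hat\bC\preceq(1+\delta)\bC$. $\square$

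We take $m=\lambda/(2c_1)$ and $M=3\Lambda c_2/2$.

\emph{Part (a).} Clipping ensures positive definiteness. Every operation in Eqs.~\eqref{eq:layer}--\eqref{eq:out} commutes with O(3) and involves only relative positions and unordered sums. The starting field $BJ\eps$ has the primitive periodicity. The local steps preserve that periodicity. So does $G$, because it solves a Poisson equation in $\mathbb R^3$ whose periodic solution is unique up to a constant. All averages per volume are therefore independent of the cell. A space group operation maps the crystal to itself, so equivariance gives point group invariance.

\emph{Part (b).} Measures on a compact set are determined by their moments. The polynomials of Sec.~\ref{sec:model} therefore separate the points of the domain of $F$. By the Stone--Weierstrass theorem, they approximate $F$ uniformly within any $\zeta>0$ in matrix norm. Averaging over O(3), and over the exchange of $\br$ and $\br'$ with transposition, increases neither the order nor the error. We obtain $F_{\theta^*}$ with
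\[
|Q_{\theta^*}(v)-Q(v)|\le n_0R^2\zeta\,|Bv|^2\le\eta\,Q(v)
\]
for $\zeta=\eta\lambda/(n_0R^2)$. Minimizing over $u$ shows that the relaxed tensor of $Q_{\theta^*}$ lies between $(1-\eta)\bC$ and $(1+\eta)\bC$. By (A3) and Lemma~\ref{lem:norm}, the spectrum of $A_{\theta^*}$ lies in $[m,M]$. Lemma~\ref{lem:read} now gives the bound.

\emph{Part (c).} We have $\bC\succeq2m\mathbf I$ and $0\prec\hat\bC_\theta\preceq2M\mathbf I$, so the loss lies in $[0,M/m]$. The operator $A_\theta$ is linear in $\theta$, and $\|A_\theta\|\le c_2n_0R^2\sup|F_\theta|$ by Lemma~\ref{lem:norm}. Each $\mathbf W_t$ is therefore Lipschitz on the parameter ball, uniformly in $X$. Clipping is a projection onto a convex set of matrices, and inversion is Lipschitz on that set. The loss thus has a Lipschitz constant $K_0$ independent of $X$.

If the ball has radius $S$, it has a net of mesh $1/(K_0n_s)$ with at most $(1+Kn_s)^{n_\theta}$ points, where $K=2SK_0$. Apply Hoeffding's inequality and a union bound to this net. With probability at least $1-\xi$, the training and expected losses differ by at most
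\[
\frac Mm\sqrt{\frac{n_\theta\ln(1+Kn_s)+\ln(2/\xi)}{2n_s}}+\frac2{n_s}
\]
on the whole ball. The expected loss of $\hat\theta$ exceeds that of $\theta^*$ by at most twice this amount. $\square$

\section{Proof of Theorem~\ref{thm:depth}}\label{app:depth}
\emph{Upper bound.} Replace the norm \eqref{eq:norm} by $\|\gamma(v)\|_2$, for which $J$ is still an isometry with $J^*v=\eps$. In terms of strain fields, $A\gamma=\langle\mu\gamma\rangle+\Gamma(\mu\gamma)$, and its spectrum lies in $[\alpha,\beta]$. Multiplication by $\mu$ is a local layer, and $y\mapsto\langle y\rangle+\Gamma y$ is an admissible long-range kernel. The features pooled in Eq.~\eqref{eq:mom} are quadratic, and the readout \eqref{eq:out} is continuous. The network thus belongs to $\mathcal N_D$. Lemma~\ref{lem:read}, with $m=\alpha$ and $M=\beta$, bounds its error by $1/T_{2D+2}(s)$.

\emph{Lower bound.} Fix a network in $\mathcal N_D$. By adding zero kernels, we may assume that it has exactly $D$ long-range layers. Let $z_1,\dots,z_D$ be their inputs, and let $z_{D+1}$ be the feature that is finally pooled. Every hidden layer is Lipschitz in $\|\cdot\|_2$, uniformly over the alloys. The norms of the hidden features, and the averages $\overline{z_{D+1}}$, are therefore uniformly bounded.

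We claim that, for $0\le n\le D+1$,
\begin{equation}\label{eq:claim}
\overline{z_t(X_n)}-\overline{z_t(Y_n)}=o(1)\qquad(1\le t\le n).
\end{equation}
There is nothing to prove for $n=0$. Assume the claim for some $n\le D$, and let $X'=[X_n,Y_n]_d$ with $d\in\{1,2\}$. Consider the relation
\[
\big\|h(X')-[h(X_n),h(Y_n)]_d\big\|_2=o(1).
\]
It holds for the input $h=\mu$. A local layer preserves it, by the Lipschitz bound and Lemma~\ref{lem:glue}(ii). Each of the first $n$ long-range layers preserves it, by boundedness, Lemma~\ref{lem:glue}(iii) and Eq.~\eqref{eq:claim}. It therefore holds for every hidden feature computed before long-range layer $n+1$. If $n=D$, it holds for all hidden features. In that case it also holds for $z_{D+1}$ in the mean absolute norm, by the condition on $\Psi$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:glue}(ii).

Lemma~\ref{lem:glue}(i) now gives, for $t\le n+1$,
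\[
\overline{z_t(X')}=\tfrac12\Big(\overline{z_t(X_n)}+\overline{z_t(Y_n)}\Big)+o(1).
\]
The leading term does not depend on $d$. This proves Eq.~\eqref{eq:claim} at level $n+1$.

Take $n=D+1$. The readout is uniformly continuous on bounded sets, so $\hat C_{11}(X_n)-\hat C_{11}(Y_n)=o(1)$. If the network has worst-case error $\eta$, Lemma~\ref{lem:lam} gives $(1-\eta)\beta_n\le(1+\eta)\alpha_n$. By Eq.~\eqref{eq:gap}, $\eta\ge1/T_{2^{D+1}}(s)$. $\square$

\end{document}
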